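\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Gr}{Gr}

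\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\begin{document}

\title{Kostant's problem and parabolic induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\fl$ be the Levi factor of a parabolic subalgebra of a complex semi-simple
Lie algebra $\g$, and let $M$ be any $\fl$-module with a central character. We
compare the cokernels in Kostant's problem for $M$ and for the induced
$\g$-module. An inequality between their multiplicities holds for every central
character. It is an equality for the central characters that we call separated,
and among regular integral central characters this range is optimal. For simple
highest weight modules we obtain a comparison in every coset of the parabolic
subgroup, in all types. We also disprove the conjecture of Kildetoft and
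Mazorchuk that, for $\fsl_n$, an indecomposable projective functor sends a simple
module to an indecomposable module or to zero. It fails for all $n\geq 8$.
\end{abstract}

\section{Introduction}

Fix a finite dimensional complex semi-simple Lie algebra
$\g=\n^-\oplus\h\oplus\n$ and write $U$ for its enveloping algebra. Given
$\g$-modules $M$ and $N$, the linear maps $M\to N$ that are locally finite for
the adjoint action form a $U$-bimodule $\cL(M,N)$. Kostant's problem asks when the
action map $U\to\cL(M,M)$ is onto. We write $\cC(M)$ for the cokernel of this
map, and call $M$ \emph{Kostant positive} if $\cC(M)=0$.

Verma modules are Kostant positive \cite{Jo}. For simple highest weight modules
both answers occur, and the problem is open even for $\fsl_n$. There the answer is
constant on left cells \cite{MSt}, and it is known for fully commutative
permutations and for $n\leq7$ \cite{MMM,KMM,CrM1,KoM}.

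The main general reduction is due to K\aa hrstr\"om. Let $I$ be a set of simple
reflections of the Weyl group $W$, let $\p=\fl\oplus\fu$ be the corresponding
parabolic subalgebra, and let $w_\circ$ and $w_\circ^I$ be the longest elements
of $W$ and $W_I$. Extending results of Conze-Berline and Duflo \cite{CD}, Gabber
and Joseph \cite{GJ} and Mazorchuk \cite{Ma}, he proved that for $x\in W_I$ the
simple $\fl$-module $L_I(x)$ is Kostant positive if and only if the simple
$\g$-module $L(xw_\circ^Iw_\circ)$ is \cite[Theorem~1.1]{Ka}. The second module is
parabolically induced from the first, after a shift of the action of the centre of
$\fl$. So this theorem treats simple highest weight modules at one particular
central character of $\fl$.

Here we allow all modules and all central characters. For an $\fl$-module $M$ put
$\Ind M=U\otimes_{U(\p)}M$, and let $\cC_I(M)$ be the cokernel in Kostant's
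problem for $\fl$. For $\lambda\in\h^*$, let $\chi_\lambda$ be the central
character of the Verma module for $\fl$ with highest weight $\lambda$. We call
$\lambda$ \emph{separated} if some parabolic subalgebra $\q$ with Levi factor
$\fl$ satisfies
\[
  \pair{\lambda+\rho}{\alpha}\notin\bbZ_{<0}
  \quad\text{for all roots $\alpha$ of the nilradical of $\q$.}
\]
This depends only on $\chi_\lambda$. Dimensions below take values in
$\bbZ_{\geq0}\cup\{\infty\}$.

\begin{theorem}\label{thm:main}
Let $\lambda\in\h^*$.
\begin{enumerate}
\item[(a)] For every $\fl$-module $M$ with central character $\chi_\lambda$ and
every finite dimensional $\g$-module $V$,
\[
  \dim\Hom_\g\bigl(V,\cC(\Ind M)\bigr)\geq\dim\Hom_\fl\bigl(V,\cC_I(M)\bigr).
\]
\item[(b)] If $\lambda$ is separated, then equality holds for all such $M$ and $V$.
\item[(c)] If $\lambda$ is regular, integral and not separated, then there is a
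Kostant positive simple highest weight $\fl$-module $M$ with central character
$\chi_\lambda$ such that $\Ind M$ is not Kostant positive.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $M$ have central character $\chi_\lambda$. Assume that $M$ is a highest weight
module, or that $\lambda$ is integral on $[\fl,\fl]$. If $\Ind M$ is Kostant
positive, then so is $M$, and the converse holds if $\lambda$ is separated.

In particular, if $\mu\in\h^*$ satisfies $\pair{\mu+\rho}{\alpha}\notin\bbZ_{>0}$
for all roots $\alpha$ of $\fu$, then the simple highest weight modules for $\g$
and for $\fl$ with highest weight $\mu$ have the same answer to Kostant's problem.
\end{corollary}

K\aa hrstr\"om's theorem is the case $\mu=xw_\circ^Iw_\circ\cdot0$. In type $A$,
part~(c) also follows from the work of Mazorchuk and Srivastava on parabolic Verma
modules \cite{MSr}.

The element $xw_\circ^Iw_\circ$ lies in the top coset of a parabolic subgroup. For
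simple modules in the other cosets one implication survives. Creedon and Mazorchuk
proved this in type $A$ \cite[Theorem~A]{CrM2}. We obtain it in all types,
together with an equality of multiplicities (Proposition~\ref{prop:coset}).

\begin{theorem}\label{thm:coset}
Let $x\in W_I$ and let $u$ be the shortest element of $uW_I$. If $L(ux)$ is
Kostant positive, then so is $L_I(x)$.
\end{theorem}

These comparisons fall short of a complete answer. In type $A$ such an answer is
predicted by a conjecture of K\aa hrstr\"om \cite[Conjecture~1.2]{KMM}. Its first
part says that, for an involution $d$, the module $L(d)$ is Kostant positive if
and only if its non-zero images $\theta_xL(d)$ under indecomposable projective
functors are pairwise non-isomorphic. The approach to it in \cite{KMM} has two
ingredients. One is \cite[Theorem~8.16]{KMM}, whose proof has a gap in general
\cite{KoM}. The other is the conjecture of Kildetoft and Mazorchuk \cite{KiM} that
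in type $A$ every $\theta_xL(y)$ is indecomposable or zero. The latter holds for
$\fsl_n$ with $n\leq7$ \cite{CMZ,CrM1}. We show that it fails in every other rank.

\begin{theorem}\label{thm:sl8}
Let $\g=\fsl_8$, and let $x=84216375$ and $y=43218765$ in one-line notation. Then
$\theta_xL(y)$ is decomposable. For $\g=\fsl_n$, some $\theta_xL(y)$ is a direct
sum of $2^{\lfloor n/8\rfloor}$ non-zero modules.
\end{theorem}

We do not settle K\aa hrstr\"om's conjecture itself.

To prove Theorem~\ref{thm:main} we induce bimodules instead of modules. A left
exact functor $\Phi$ takes $\cL_I(M,M)$ to $\cL(\Ind M,\Ind M)$. Whether $\Phi$ is
exact is a question about category $\cO$ alone, whatever $M$ is, and for separated
$\lambda$ we answer it with twisting functors, in the spirit of \cite{Ma}. This
gives (b). Part (a) follows by deforming $\lambda$ to a separated weight.

Section~\ref{sec:ind} studies $\Phi$, and Section~\ref{sec:proof} contains the
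proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:coset} and~\ref{thm:sl8} are
proved in Sections~\ref{sec:coset} and~\ref{sec:sl8}.

\section{Notation and preliminaries}

Let $R\supset R^+$ be the roots and the positive roots of $\g$, let $R_I$ be the
roots of $\fl$, and put $R_I^+=R_I\cap R^+$. Let $\z$ be the centre of $\fl$ and
$\fu^-$ the nilradical opposite to $\fu$. We regard $\z^*$ as the subspace of
$\h^*$ vanishing on $\h\cap[\fl,\fl]$. An index $I$ marks objects defined for
$\fl$. The letter $V$ always denotes a finite dimensional $\g$-module, and
bimodules are viewed as modules through the adjoint action. By \cite[6.8]{Ja},
\begin{equation}\label{eq:adj}
  \Hom_\g\bigl(V,\cL(M,N)\bigr)\cong\Hom_\g(V\otimes M,N).
\end{equation}

We refer to \cite{Hu} for category $\cO$. The Verma module with highest weight
$\lambda$ is $\Delta(\lambda)$. We call $\lambda$ \emph{dominant} if
$\pair{\lambda+\rho}{\alpha}\notin\bbZ_{<0}$ for all $\alpha\in R^+$. In that case
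$\Delta(\lambda)$ is projective. For $w\in W$ we write $L(w)$, $\Delta(w)$ and
$P(w)$ for the simple, Verma and indecomposable projective modules in the
principal block $\cO_0$ attached to $w\cdot0$. The indecomposable projective
functor $\theta_w$ is normalized by $\theta_w\Delta(e)=P(w)$. The module $L(w')$
is a composition factor of some $\theta_zL(w)$ if and only if $w'\leq_Rw$ in the
Kazhdan--Lusztig right order.

We use the following known results, for $\fl$ as well as for $\g$.

\medskip\noindent
(F1) The map $U\to\cL(\Delta(\lambda),\Delta(\lambda))$ is onto for every
$\lambda$, and its kernel is generated by the kernel of the central character
\cite[6.4]{Jo}, \cite[8.4.3]{Di}.

\medskip\noindent
(F2) Let $\lambda$ be dominant. Let $X$ be a finitely generated, adjointly locally
finite bimodule whose right central character is that of $\Delta(\lambda)$. Then
$X$ has finite adjoint multiplicities, $X\otimes_U\Delta(\lambda)$ lies in $\cO$,
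and $X\cong\cL(\Delta(\lambda),X\otimes_U\Delta(\lambda))$ naturally. For
$\lambda=0$ the functor $\cL(\Delta(e),-)$ is an equivalence from $\cO$ to the
category of such bimodules when restricted to modules with integral weights, and
on modules with trivial central character $\theta_z$ is given by tensoring with
$B_z=\cL(\Delta(e),P(z))$. See \cite{BG} and \cite[Kapitel~6]{Ja}.

\medskip\noindent
(F3) For $u\in W$, let $T_u$ be the twisting functor and let $\n_u$ be spanned by
the root spaces $\g_{-\gamma}$ with $\gamma\in R^+$ and $u\gamma\notin R^+$. The
derived functor $\mathbf LT_u$ is an autoequivalence of $\mathcal D^b(\cO)$. It
commutes with projective functors, compatibly with natural transformations between
them. The higher derived functors of $T_u$ are $\mathrm{Tor}$ groups over
$U(\n_u)$, so they vanish on $U(\n_u)$-free modules. Moreover
$T_u\Delta(\mu)\cong\Delta(u\cdot\mu)$ if
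$\pair{\mu+\rho}{\gamma}\notin\bbZ_{<0}$ for all the roots $\gamma$ above. See
\cite{AS,KhM} and, for arbitrary weights, \cite[Section~5]{CoM}.

\medskip
For $M,N\in\cO_0$, with $M$ having a central character, (F2) gives
\begin{equation}\label{eq:theta}
  \Hom_\g(\theta_zM,N)\cong\Hom_{U\text{-}U}\bigl(B_z,\cL(M,N)\bigr).
\end{equation}
Let $c_z(M)$ be the multiplicity of the simple bimodule $\cL(\Delta(e),L(z))$ in
$\cC(M)$. Thus $M$ is Kostant positive if and only if all $c_z(M)$ vanish. Since
$B_z$ is projective, $c_z(M)$ is the codimension in $\Hom_\g(\theta_zM,M)$ of the
evaluations of natural transformations $\theta_z\to\mathrm{id}$; compare
\cite[Section~2.6]{CrM2}.

\section{Parabolic induction of bimodules}\label{sec:ind}

Call a $U(\fl)$-bimodule $X$ \emph{admissible} if it is adjointly locally finite
and $\z$ acts on both sides by one and the same character. Letting $\fu$ act by
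zero on both sides of $X$, we get a $U$-$U(\p)$-bimodule
$\Ind X=U\otimes_{U(\p)}X$. As an adjoint $\fl$-module it is $U(\fu^-)\otimes X$.

The right $U(\p)$-linear maps $f\colon U\to\Ind X$ form a $U$-bimodule, with
$(afb)(c)=af(bc)$. Let $\Phi(X)$ be its adjointly locally finite part. This
construction is classical; compare \cite{CD,Vo}. By Frobenius reciprocity,
evaluation at $1$ gives
\begin{equation}\label{eq:frob}
  \Hom_\g\bigl(V,\Phi(X)\bigr)\cong\Hom_\p(V,\Ind X).
\end{equation}
Hence $\Phi$ is left exact and commutes with directed unions.

\begin{lemma}\label{lem:phiL}
If $\z$ acts on the $\fl$-modules $M$ and $N$ by the same character, then
$\Phi(\cL_I(M,N))\cong\cL(\Ind M,\Ind N)$ naturally, as bimodules.
\end{lemma}

\begin{proof}
The bimodule $\Hom_\bbC(\Ind M,\Ind N)$ consists of the right $U(\p)$-linear maps
from $U$ to $\Hom_\bbC(M,\Ind N)$. The latter contains $\Ind\cL_I(M,N)$, with
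$a\otimes\varphi$ acting by $m\mapsto a\otimes\varphi(m)$. By Frobenius
reciprocity it suffices to show that every $\p$-homomorphism
$V\to\Hom_\bbC(M,\Ind N)$ takes its values in $\Ind\cL_I(M,N)$.

A vector of $\z$-weight $\gamma$ is sent to a map from $M$ to
$U(\fu^-)_\gamma\otimes N$. The weight space $U(\fu^-)_\gamma$ is a finite
dimensional $\fl$-module, so this map lies in
$U(\fu^-)_\gamma\otimes\Hom_\bbC(M,N)$. Being $\fl$-finite, it lies in
$U(\fu^-)_\gamma\otimes\cL_I(M,N)$.
\end{proof}

Let $\cH_\lambda$ be the category of admissible bimodules with central character
$\chi_\lambda$ on both sides. It contains
$U_\lambda=U(\fl)/U(\fl)\ker\chi_\lambda$. We have a bimodule map
$U\to\Phi(U_\lambda)$ which sends $a$ to $c\mapsto ac\otimes1$.

\begin{lemma}\label{lem:coker}
The map $U\to\Phi(U_\lambda)$ is onto. For every $\fl$-module $M$ with central
character $\chi_\lambda$, the bimodule $\cC(\Ind M)$ is the cokernel of
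$\Phi(U_\lambda)\to\Phi(\cL_I(M,M))$.
\end{lemma}

\begin{proof}
Under Lemma~\ref{lem:phiL}, the composite
$U\to\Phi(U_\lambda)\to\Phi(\cL_I(M,M))$ is the action map of $\Ind M$. Take
$M=\Delta_I(\lambda)$. By (F1) for $\fl$ the second arrow is bijective, and by
(F1) for $\g$ the composite is onto. This proves the first claim, and the second
follows.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $\lambda$ be separated and dominant for $\fl$. On the modules $N$ in category
$\cO$ for $\fl$ with generalized central character $\chi_\lambda$, the functor
$\Hom_\g(V\otimes\Delta(\lambda),\Ind N)$ is exact, and
\[
  \dim\Hom_\g\bigl(V\otimes\Delta(\lambda),\Ind N\bigr)
  =\dim\Hom_\fl\bigl(V\otimes\Delta_I(\lambda),N\bigr).
\]
\end{lemma}

\begin{proof}
Choose $\q$ as in the definition of a separated weight, and let $Q$ be the set of
roots of its nilradical. Then $R_I^+\cup Q$ is a positive system, so it equals
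$uR^+$ for some $u\in W$. The weight $\lambda^+=u^{-1}\cdot\lambda$ is dominant.

Let $x\in W_I$ and $\mu=u^{-1}x\cdot\lambda$. If $\gamma\in R^+$ and
$u\gamma\notin R^+$, then $u\gamma\in Q$. As $W_I$ preserves $Q$, we get
\[
  \pair{\mu+\rho}{\gamma}=\pair{\lambda+\rho}{(x^{-1}u\gamma)}\notin\bbZ_{<0}.
\]
By (F3), $\mathbf LT_u\Delta(\mu)\cong\Delta(x\cdot\lambda)$. For $x=e$ this reads
$\mathbf LT_u\Delta(\lambda^+)\cong\Delta(\lambda)$. Therefore
\[
  \Ext^i_\cO\bigl(V\otimes\Delta(\lambda),\Delta(x\cdot\lambda)\bigr)
  \cong\Ext^i_\cO\bigl(V\otimes\Delta(\lambda^+),\Delta(\mu)\bigr).
\]
Since $\Delta(\lambda^+)$ is projective, the right hand side is zero for $i>0$.
For $i=0$ its dimension is the multiplicity of $\Delta(\lambda^+)$ in a Verma flag
of $V^*\otimes\Delta(\mu)$. This is
$\dim V_{\mu-\lambda^+}=\dim V_{x\cdot\lambda-\lambda}$.

Every $N$ has a finite projective resolution, whose terms are filtered by the
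modules $\Delta_I(x\cdot\lambda)$ with $x\in W_I$. By dimension shifting,
$\Ext^i_\cO(V\otimes\Delta(\lambda),\Ind N)=0$ for $i>0$, and exactness follows.
Both sides of the asserted equality are now additive on short exact sequences. For
$N=\Delta_I(x\cdot\lambda)$ both equal $\dim V_{x\cdot\lambda-\lambda}$, because
$\Delta_I(\lambda)$ is projective. So they agree for all $N$.
\end{proof}

\begin{proposition}\label{prop:exact}
If $\lambda$ is separated, then $\Phi$ is exact on $\cH_\lambda$, and
\[
  \dim\Hom_\g\bigl(V,\Phi(X)\bigr)=\dim\Hom_\fl(V,X)
  \quad\text{for all }X\in\cH_\lambda.
\]
\end{proposition}

\begin{proof}
Replacing $\lambda$ by an element of $W_I\cdot\lambda$, we may assume that it is
dominant for $\fl$. Since $\Phi$ is left exact and commutes with directed unions,
it is enough to prove the formula for finitely generated bimodules and to show
that $\Phi$ preserves surjections between them.

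For such an $X$ put $N_X=X\otimes_{U(\fl)}\Delta_I(\lambda)$. By (F2) and
Lemma~\ref{lem:phiL},
\begin{equation}\label{eq:phiO}
  X\cong\cL_I\bigl(\Delta_I(\lambda),N_X\bigr)\quad\text{and}\quad
  \Phi(X)\cong\cL\bigl(\Delta(\lambda),\Ind N_X\bigr),
\end{equation}
naturally in $X$. The functor $X\mapsto N_X$ preserves surjections, so both claims
follow from \eqref{eq:adj} and Lemma~\ref{lem:ext}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For part (c) we need two lemmas on parabolic Verma modules. They extend
observations made for $\fsl_n$ in \cite{MSr}.

Consider a regular integral block of a parabolic category $\cO$, and let $L^\circ$
be its simple parabolic Verma module. Call a simple module in the block \emph{big}
if its Gelfand--Kirillov dimension is maximal. By \cite{Ir}, the big modules are
exactly the simple submodules of parabolic Verma modules, they form the right cell
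of $L^\circ$, and their projective covers in the parabolic category are injective.
These covers are self-dual and have parabolic Verma flags, so by \cite{CI} each is
a direct summand of some $V\otimes L^\circ$.

\begin{lemma}\label{lem:thin}
A Kostant positive parabolic Verma module $N$ in such a block has only one big
composition factor, counted with multiplicity.
\end{lemma}

\begin{proof}
Let $L\subseteq N$ be simple, so that $L$ is big. Suppose that $N/L$ has a big
composition factor, with projective cover $P$. Then there is a map $P\to N$ whose
image is not contained in $L$.

As $L$ and $L^\circ$ lie in the same right cell, $L^\circ$ is a subquotient of a
tensor product of $L$ with a finite dimensional module. Hence $P$ is a subquotient
of some $V\otimes L$. Being projective, $P$ embeds in
$V\otimes L\subseteq V\otimes N$. Since $P$ is also injective, it is a direct
summand of $V\otimes N$. So our map extends to a map $V\otimes N\to N$ which does
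not send $V\otimes L$ into $L$. By \eqref{eq:adj}, some element of $\cL(N,N)$ does
not preserve $L$. Such an element does not come from $U$.
\end{proof}

\begin{lemma}\label{lem:minimal}
Let $\lambda^+$ be dominant, regular and integral, let $\alpha$ be a simple root,
and let $w\in W$ be such that $\beta=w^{-1}\alpha$ is positive and not simple.
Then $N=\Delta(w\cdot\lambda^+)/\Delta(s_\alpha w\cdot\lambda^+)$ is not Kostant
positive.
\end{lemma}

\begin{proof}
The module $N$ is a parabolic Verma module for the minimal parabolic subalgebra of
$\alpha$. Suppose that it is Kostant positive. Its unique big composition factor
is not the antidominant simple module, so it is killed by $\theta_s$ for some
simple reflection $s$. Projective functors do not raise the Gelfand--Kirillov
dimension, so $\theta_sN$ has no big composition factor. But $\theta_sN$ is a
submodule of a module with a parabolic Verma flag. Hence $\theta_sN=0$.

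On the other hand, $s_\alpha w=ws_\beta$, so the class of $\theta_sN$ is
\[
  [\Delta(w\cdot\lambda^+)]+[\Delta(ws\cdot\lambda^+)]
  -[\Delta(ws_\beta\cdot\lambda^+)]-[\Delta(ws_\beta s\cdot\lambda^+)].
\]
This vanishes only if $s_\beta=s$, which is impossible as $\beta$ is not simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Let $\lambda$ be separated. The sequence
$U_\lambda\to\cL_I(M,M)\to\cC_I(M)\to0$ in $\cH_\lambda$ is exact. By
Lemma~\ref{lem:coker} and Proposition~\ref{prop:exact},
\begin{equation}\label{eq:defect}
  \cC(\Ind M)\cong\Phi\bigl(\cC_I(M)\bigr),
\end{equation}
and (b) follows from the formula in that proposition.

Now let $\lambda$ be arbitrary. Let $D$ be the image of $U(\fl)$ in $\cL_I(M,M)$,
and let $X\supseteq D$ be a finitely generated sub-bimodule. For $\nu\in\z^*$, let
$X^\nu\in\cH_{\lambda+\nu}$ be $X$ with the action of $\z$ on both sides shifted
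by $\nu$. By \eqref{eq:frob}, $K_\nu=\Hom_\g(V,\Phi(X^\nu))$ is a subspace of
\[
  \Hom_\fl\bigl(V,U(\fu^-)\otimes X\bigr).
\]
This space is finite dimensional and does not depend on $\nu$. Let
$J_\nu\subseteq K_\nu$ be the image of $\Hom_\g(V,U)$ under
$U\to\Phi(U_{\lambda+\nu})\to\Phi(X^\nu)$.

By the Poincar\'e--Birkhoff--Witt theorem, $K_\nu$ is cut out by linear equations
with coefficients polynomial in $\nu$, and $J_\nu$ is spanned by vectors that are
polynomial in $\nu$. Hence
\[
  \dim K_\nu\leq\dim K_0\quad\text{and}\quad\dim J_\nu\geq\dim J_0
\]
on a non-empty Zariski open subset of $\z^*$. This subset contains a $\nu$ with
$\pair{\lambda+\nu+\rho}{\alpha}\notin\bbZ$ for all roots $\alpha$ of $\fu$,
because this condition excludes only countably many hyperplanes. Then
$\lambda+\nu$ is separated. Lemma~\ref{lem:coker} and
Proposition~\ref{prop:exact} give $\dim K_\nu=\dim\Hom_\fl(V,X)$ and
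$\dim J_\nu=\dim\Hom_\fl(V,D)$. Thus
\[
  \dim K_0/J_0\geq\dim\Hom_\fl(V,X/D).
\]
By Lemma~\ref{lem:phiL} and left exactness, $K_0/J_0$ embeds in
$\Hom_\g(V,\cC(\Ind M))$. Taking the supremum over $X$ proves (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $V'$ be a simple adjoint submodule of $\cL_I(M,M)$. We claim that its weights
lie in $\bbZ R_I$. This is clear if $M$ is a highest weight module. In the other
case, the non-zero map $V'\otimes M\to M$ forces
$\lambda+\gamma\in W_I\cdot\lambda$ for some weight $\gamma$ of $V'$, by Kostant's
theorem on the central characters of $V'\otimes M$. By integrality,
$\gamma\in\bbZ R_I$, which proves the claim.

So $V'$ occurs in the simple $\g$-module having the highest weight of $V'$ as an
extremal weight. Hence $\cC_I(M)=0$ if and only if $\Hom_\fl(V,\cC_I(M))=0$ for
all $V$. The first assertion now follows from (a) and (b).

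A weight $\mu$ as in the second assertion is separated, with
$\q=\fl\oplus\fu^-$. The condition on $\mu$ is $W_I$-stable, so every weight
strongly linked to $\mu$ lies in $W_I\cdot\mu$. Let $M$ be the simple $\fl$-module
with highest weight $\mu$. Then all singular vectors of $\Ind M$ lie in
$1\otimes M$, so $\Ind M$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
We may assume that $\lambda$ is dominant for $\fl$. Write
$\lambda=u\cdot\lambda^+$ with $\lambda^+$ dominant, so that
$R_I^+\subseteq uR^+$. If all simple roots of $\fl$ were simple in the positive
system $uR^+$, then $R_I\cup uR^+$ would define a parabolic subalgebra $\q$
showing that $\lambda$ is separated. So $\fl$ has a simple root $\alpha$ such that
$\beta=u^{-1}\alpha$ is positive and not simple.

Put $\alpha'=-w_\circ^I\alpha$ and $w=s_{\alpha'}w_\circ^Iu$. Then
$w^{-1}\alpha'=\beta$. Let
\[
  M=\Delta_I(w\cdot\lambda^+)/\Delta_I(s_{\alpha'}w\cdot\lambda^+).
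\]
This module is induced from a simple finite dimensional module for the minimal
Levi subalgebra of $\alpha'$, and such a module is Kostant positive by Burnside's
theorem. Moreover $\pair{w(\lambda^++\rho)}{\gamma}<0$ for all
$\gamma\in R_I^+\setminus\{\alpha'\}$. By Corollary~\ref{cor:main} and its proof,
applied to $[\fl,\fl]$, the module $M$ is simple and Kostant positive. By
Lemma~\ref{lem:minimal}, $\Ind M$ is not Kostant positive.
\end{proof}

\section{Simple modules in arbitrary cosets}\label{sec:coset}

In this section $\z$ acts trivially on modules in $\cO_0^I$. The functor
$\Ind\colon\cO_0^I\to\cO_0$ is exact and fully faithful. Its right adjoint takes
the $\z$-weight space of weight zero and is also exact. Hence $\Ind P_I(z)=P(z)$
and $[\Ind N:L(z)]=[N:L_I(z)]$ for $z\in W_I$.

\begin{lemma}\label{lem:commute}
For $x,z\in W_I$ we have $\theta_z\Ind L_I(x)\cong\Ind\theta_z^IL_I(x)$.
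\end{lemma}

\begin{proof}
The functor $\theta_z$ preserves direct sums of the $P(z')$ with $z'\in W_I$.
Using a projective presentation of $L_I(x)$, we see that
$\theta_z\Ind L_I(x)\cong\Ind M$ for some $M\in\cO_0^I$. Let $N\in\cO_0^I$ and
$X=\cL_I(L_I(x),N)$. By \eqref{eq:theta}, Lemma~\ref{lem:phiL} and
\eqref{eq:phiO} with $\lambda=0$,
\begin{align*}
  \Hom_\fl(M,N)&\cong\Hom_{U\text{-}U}\bigl(B_z,\Phi(X)\bigr)
  \cong\Hom_\g\bigl(P(z),\Ind N_X\bigr)\\
  &\cong\Hom_\fl\bigl(P_I(z),N_X\bigr)\cong\Hom_\fl\bigl(\theta_z^IL_I(x),N\bigr),
\end{align*}
naturally in $N$. Now apply Yoneda's lemma.
\end{proof}

Theorem~\ref{thm:coset} follows from the first formula in the next proposition.
The second formula is essentially contained in the equivalence of
\cite[Theorem~37]{CMZ}, on which the proof in \cite{CrM2} is based.

\begin{proposition}\label{prop:coset}
Let $x,z\in W_I$ and let $u$ be the shortest element of $uW_I$. Then
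\[
  c_z\bigl(L(ux)\bigr)=c_z^I\bigl(L_I(x)\bigr)\quad\text{and}\quad
  \End_\g\bigl(\theta_zL(ux)\bigr)\cong\End_\fl\bigl(\theta_z^IL_I(x)\bigr).
\]
\end{proposition}

\begin{proof}
We prove both formulae with $L=L(ux)$ replaced first by $Y_0=\Ind L_I(x)$, then by
$Y=T_uY_0$, and finally for $L$ itself.

The weight $0$ is separated. Put $X=\cC_I(L_I(x))$. By \eqref{eq:defect} and
\eqref{eq:phiO},
\[
  c_z(Y_0)=[\Ind N_X:L(z)]=[N_X:L_I(z)]=c_z^I\bigl(L_I(x)\bigr).
\]
The second formula for $Y_0$ follows from Lemma~\ref{lem:commute}.

By the choice of $u$ we have $\n_u\subseteq\fu^-$. So (F3) shows that
$\mathbf LT_u\Ind=T_u\Ind$ is exact and sends $\Delta_I(x')$ to $\Delta(ux')$ for
$x'\in W_I$. By (F3) again, $T_u$ identifies $\Hom_\g(\theta_zY_0,Y_0)$ with
$\Hom_\g(\theta_zY,Y)$, respecting evaluations of natural transformations, and it
identifies $\End_\g(\theta_zY_0)$ with $\End_\g(\theta_zY)$. Thus both formulae
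hold for $Y$.

Let $\cY$ be the Serre subcategory generated by the $L(w)$ with $w\geq u$ in the
Bruhat order and $w\notin uW_I$. These $w$ form a union of cosets of $W_I$, and
the corresponding Verma modules lie in $\cY$. So $\cY$ is stable under all
$\theta_{z'}$ with $z'\in W_I$.

The module $Y$ is a quotient of $\Delta(ux)$. A standard property of
Kazhdan--Lusztig polynomials gives
$[\Delta(ux'):L(ux'')]=[\Delta_I(x'):L_I(x'')]$ for $x',x''\in W_I$. Since Verma
modules span the Grothendieck group, $[Y:L(ux'')]=[L_I(x):L_I(x'')]$. Hence the
kernel $Y'$ of $Y\to L$ lies in $\cY$.

The module $\theta_zY\cong T_u\Ind\theta_z^IL_I(x)$ has a finite resolution by
modules filtered by the $\Delta(ux')$. As $\Ext^*_\cO(\Delta(a),L(b))=0$ unless
$b\leq a$, we get $\Ext^*_\cO(\theta_zY,\cY)=0$. Also
$\Hom_\g(\theta_zY',\theta_{z'}L)=0$ for $z'\in W_I$, by adjunction. Therefore the
natural maps
\[
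  \Hom_\g(\theta_zY,\theta_{z'}Y)\longrightarrow\Hom_\g(\theta_zY,\theta_{z'}L)
  \longleftarrow\Hom_\g(\theta_zL,\theta_{z'}L)
\]
are bijective. The resulting identification respects composition and evaluations
of natural transformations. Taking $z'=e$ and $z'=z$ completes the proof.
\end{proof}

\section{A decomposable translate for $\fsl_8$}\label{sec:sl8}

Let $\g=\fsl_8$. For $D\subseteq\{1,\dots,7\}$, let $F_D$ be the variety of flags
in $\bbC^8$ with subspaces of dimensions in $D$. Let $W_D$ be generated by the
$s_i$ with $i\notin D$, and let $\cO_D$ be an integral block whose dominant weight
has stabilizer $W_D$. We write $\bullet$ for the full set, and take
$\cO_\bullet=\cO_0$. Let $\tau_D^{D'}\colon\cO_D\to\cO_{D'}$ be translation to
$\cO_{D\cup D'}$ followed by translation to $\cO_{D'}$. It is biadjoint to
$\tau_{D'}^D$. Let $E_1\subset\dots\subset E_7$ be the standard flag.

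We use the following results of Soergel \cite{So}. There are functors $\bbV$ from
$\cO_D$ to $H^*(F_D)$-modules which are fully faithful on projectives. They send
the dominant Verma module to $\bbC$, and they turn translation onto and out of
walls into restriction and induction. Moreover $\bbV P(w)$ is the intersection
cohomology of the Schubert variety of $w$.

Consequently, $\bbV$ sends an iterated translate of a dominant Verma module to
$H^*(Y)$, where $Y\to F_D$ is the corresponding iterated fibre product of flag
varieties, starting at the standard flag. For two such varieties, Soergel's
Erweiterungssatz, the decomposition theorem and \cite[Section~8.6]{CG} give
\begin{equation}\label{eq:conv}
  \Hom_{H^*(F_D)}\bigl(H^*(Y),H^*(Y')\bigr)\cong H_*(Y\times_{F_D}Y'),
\end{equation}
where the right hand side acts by convolution.

Put $A=\{2,4,6\}$ and $B=\{4,6\}$, and consider
\[
  \Theta=\tau_{\{3,6,7\}}^{B}\,\tau_{\{3,4,7\}}^{\{3,6,7\}}\,\tau_{A}^{\{3,4,7\}}
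  \colon\cO_A\to\cO_B .
\]
It corresponds to the variety $Z$ of configurations of subspaces
\[
  U_2\subset U_3\subset U_4\subset U_6\subset U_7,\qquad
  U_3\subset U_4'\subset U_6'\subset U_7,\qquad U_4\subset U_6',
\]
where indices are dimensions. This variety maps to $F_A$ by $(U_2,U_4,U_6)$ and to
$F_B$ by $(U_4',U_6')$. Let $x$ and $y$ be as in Theorem~\ref{thm:sl8}.

\begin{lemma}\label{lem:small}
We have $\tau_B^\bullet\,\Theta\,\tau_\bullet^A\cong\theta_x$.
\end{lemma}

\begin{proof}
Let $\tilde X\subset Z$ be given by $(U_2,U_4,U_6)=(E_2,E_4,E_6)$. Choosing $U_3$,
$U_7$, $U_6'$ and $U_4'$ in turn shows that $\tilde X$ is smooth of dimension
$1+1+2+2=6$. Its image $X\subset F_B$ is defined by
\[
  E_2\subset U_4',\quad\dim(U_4'\cap E_4)\geq3,\quad
  E_4\subset U_6',\quad\dim(U_6'\cap E_6)\geq5 .
\]
The preimage of $X$ in $F_\bullet$ is the Schubert variety of $x=84216375$.

A point of $X$ determines $U_3$ unless $U_4'=E_4$, and it determines $U_7$ unless
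$U_6'=E_6$. Each of these two loci has codimension $3$ in $X$, and they meet in
one point. The fibre is $\bbP^1\times\bbP^1$ over that point and $\bbP^1$ over the
rest of the two loci. So $\tilde X\to X$ is a small resolution, and so is its base
change to $F_\bullet$. Hence $\tau_B^\bullet\Theta\tau_\bullet^A\Delta(e)\cong P(x)$.
A projective functor on $\cO_0$ is determined by its value on $\Delta(e)$
\cite{BG}.
\end{proof}

The element $y$ is the longest element of $W_{\{4\}}$, and this group contains
$W_A$ and $W_B$. So $L=\tau_\bullet^AL(y)$ and $L'=\tau_\bullet^BL(y)$ are simple.
Put $N=\Theta L$. By Lemma~\ref{lem:small}, $\theta_xL(y)\cong\tau_B^\bullet N$.

\begin{lemma}\label{lem:top}
Every simple submodule and every simple quotient of $N$ is isomorphic to $L'$.
\end{lemma}

\begin{proof}
Such a module has the form $\tau_\bullet^BL(w)$, with $w$ longest in $wW_B$. By
adjunction, $L(w)$ is a submodule or a quotient of $\theta_xL(y)$, and then $L(y)$
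occurs in $\theta_{x^{-1}}L(w)$. So $w$ and $y$ lie in the same right cell. That
is, they have the same Robinson--Schensted insertion tableau, which consists of
two columns of length four. Since $w(1)>w(2)>w(3)>w(4)$, the first column of the
recording tableau of $w$ is $1,2,3,4$. The same holds for $y$. So the recording
tableaux agree as well, and $w=y$.
\end{proof}

Let $\Delta$ be the dominant Verma module in $\cO_{\{4\}}$, and put
$P=\tau_{\{4\}}^A\Delta$ and $P'=\tau_{\{4\}}^B\Delta$. Then $\bbV P=H^*(G)$ and
$\bbV P'=H^*(G')$, where
\[
  G=\{U_4=E_4\}\subset F_A\quad\text{and}\quad G'=\{U_4'=E_4\}\subset F_B .
\]
Here $G\cong\Gr(2,4)^2$ and $G'\cong\Gr(2,4)$. The rings $H^*(G)$ and $H^*(G')$
are quotients of $H^*(F_A)$ and $H^*(F_B)$, so the projective modules $P$ and $P'$
are indecomposable. By adjunction their tops are $L$ and $L'$. The algebra
$C=\End_\g(P')=H^*(G')$ is generated by the Chern classes $c_1$ and $c_2$ of
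$U_6'/E_4$.

We compute $\Hom_\g(P',N)$ by means of an intersection form, following the method
of \cite{dCM} and \cite[Section~3]{JMW}.

\begin{proposition}\label{prop:module}
As a $C$-module, $\Hom_\g(P',N)$ is isomorphic to $\bbC[a,b]/(a^2,b^2)$, with
$c_1$ acting by $-(a+b)$ and $c_2$ by $ab$.
\end{proposition}

\begin{proof}
Let $\Theta^*$ be the adjoint of $\Theta$, so that
$\Hom_\g(P',N)\cong\Hom_\g(\Theta^*P',L)$. We have $\bbV\Theta^*P'=H^*(Y)$, where
$Y=\{U_4'=E_4\}\subset Z$, and $C$ acts on $H^*(Y)$ by the Chern classes of
$U_6'/E_4$.

The preimage of $G$ in $Y$ is the smooth subvariety $Y_G=\{U_4=E_4\}$. Since
$U_4/U_3$ is a line in $U_6'/U_3$, its normal bundle is $\Hom(E_4/U_3,U_6'/E_4)$.
Let $\varepsilon$ be the Euler class of this bundle, $i\colon Y_G\to Y$ the
inclusion, and $\pi\colon Y_G\to G$ the projection.

By \eqref{eq:conv}, the elements of $\Hom_\g(\Theta^*P',P)$ and of
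$\Hom_\g(P,\Theta^*P')$ correspond bijectively to the maps
\[
  \varphi_\gamma(m)=\pi_*(\gamma\cdot i^*m)\quad\text{and}\quad
  \psi_\gamma(m)=i_*(\gamma\cdot\pi^*m),\qquad\gamma\in H^*(Y_G).
\]
By the self-intersection and projection formulae, $\varphi_\gamma\psi_{\gamma'}$
is multiplication by $\pi_*(\gamma\gamma'\varepsilon)\in H^*(G)$. This is
invertible exactly when $\int_\Gamma\gamma\gamma'\varepsilon\neq0$, where $\Gamma$
is a fibre of $\pi$.

The space $\Hom_\g(\Theta^*P',L)$ is the quotient of $\Hom_\g(\Theta^*P',P)$ by
the non-surjective maps. As $P$ is indecomposable projective, these are the
$\varphi_\gamma$ for which no $\varphi_\gamma\psi_{\gamma'}$ is invertible. We
shall see that $H^*(\Gamma)$ is generated by Chern classes of bundles on $Y_G$, so
$H^*(Y_G)\to H^*(\Gamma)$ is onto. By Poincar\'e duality on $\Gamma$, we obtain an
isomorphism of $C$-modules
\[
  \Hom_\g(P',N)\cong H^*(\Gamma)/\Ann(\varepsilon).
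\]

On $\Gamma$ the subspaces $U_2$, $U_4=E_4$ and $U_6$ are fixed. The pair
$(U_3,U_7)$ runs through $\bbP^1\times\bbP^1$, and $U_6'/E_4$ is a hyperplane in
the three dimensional space $U_7/E_4$. Let $a$, $b$ and $q$ be the first Chern
classes of the line bundles $E_4/U_3$, $\bbC^8/U_7$ and $U_7/U_6'$. The total
Chern class of $U_6'/E_4$ is $(1+b)^{-1}(1+q)^{-1}$, and $a^2=b^2=0$. Hence
\[
  c_1=-(q+b),\qquad c_2=q(q+b),\qquad
  H^*(\Gamma)=\bbC[a,b,q]/\bigl(a^2,b^2,q^2(q+b)\bigr),
\]
with $abq^2$ spanning the top degree. The Euler class is
\[
  \varepsilon=c_2-ac_1+a^2=(q+a)(q+b).
\]
Thus $(q-a)\varepsilon=q^2(q+b)=0$ and $ab\,\varepsilon=abq^2\neq0$. So
$H^*(\Gamma)/\Ann(\varepsilon)$ is a quotient of $\bbC[a,b]/(a^2,b^2)$ in which
the socle element $ab$ survives, and therefore equals this algebra. Setting $q=a$
gives $c_1=-(a+b)$ and $c_2=ab$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sl8}]
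The elements $a+b$ and $ab$ are symmetric in $a$ and $b$. So
Proposition~\ref{prop:module} gives a decomposition of $C$-modules
\[
  \Hom_\g(P',N)\cong\operatorname{span}(1,a+b,ab)\oplus\operatorname{span}(a-b).
\]
By Lemma~\ref{lem:top}, $N$ is the image of the canonical map from the left
adjoint to the right adjoint of $\Hom_\g(P',-)$, both evaluated at
$\Hom_\g(P',N)$. This image is an additive functor of the $C$-module, so $N$ is a
direct sum of two non-zero modules. Translation out of the wall is exact and
faithful. Hence $\theta_xL(y)\cong\tau_B^\bullet N$ is a direct sum of two
non-zero modules too.

For $\fsl_n$, put $k=\lfloor n/8\rfloor$ and choose $I$ with $W_I\cong S_8^k$. Let
$\mathbf x=(x,\dots,x)$ and $\mathbf y=(y,\dots,y)$ in $W_I$. The module
$\theta^I_{\mathbf x}L_I(\mathbf y)$ is the outer tensor product of $k$ copies of
$\theta_xL(y)$. So the identity of its endomorphism algebra is a sum of $2^k$
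non-zero orthogonal idempotents. By Proposition~\ref{prop:coset} with $u=e$, the
same is true for the $\fsl_n$-module $\theta_{\mathbf x}L(\mathbf y)$.
\end{proof}

\end{document}
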